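\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\EE}{{\mathbb E}}

\begin{document}

\title{The most entanglement that can survive photon absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Enk found that the logarithmic negativity left in a multi-dimensional entangled coherent state after photon absorption hardly depends on how much there was initially. Here the largest amount that can be left is determined for all states of light. If both modes keep a fraction $\eta$ of their photons, the supremum is exactly $-\log_2(1-\eta)$ ebits, and $n$ times that for $n$ pairs of modes. Two-mode squeezed states approach this value, whereas the best multi-dimensional entangled coherent states reach half of it, up to an additive constant. For unequal losses Gaussian states need not be optimal. With many modes, a sufficiently small loss on one side costs no entanglement per mode at all. For weak losses we find the optimum per pair of modes for every ratio of the two losses.
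\end{abstract}

\maketitle

\section{Introduction}
A source that sends entangled light to two parties, Alice and Bob, loses photons on the way to both. Van Enk \cite{enk} asked whether one can compensate by generating far more entanglement than is needed. He studied the multi-dimensional entangled coherent states produced by a Kerr medium and a beamsplitter \cite{mdecs}, with the logarithmic negativity $E_N$ \cite{vidal} as the measure of entanglement. Those states initially lose $2/\ln2$ ebits per photon absorbed from each mode. At larger losses the remainder is nearly independent of the initial amount. When a fraction $\eta=0.7$ of the photons survives, his numerical optimum is $0.95$ ebits.

That result concerns one family of states. Here we ask how much $E_N$ can be left if the source may emit {\em any} state, with any number of photons.

Two bounds are known. The entanglement of a two-mode squeezed state also saturates under loss \cite{scheel}, and the Gaussian formula of \cite{vidal} gives the limit $-\log_2(1-\eta)$. In the other direction, Holevo and Werner \cite{hw} showed that loss on just one side already limits $E_N$ to $\log_2[(1+\eta)/(1-\eta)]$. We know of no better bound that holds for all states. The gap approaches one ebit for weak losses and a factor of two for strong losses.

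There were reasons to doubt that squeezed states are optimal. At fixed initial entanglement they are not quite the most robust states \cite{rob}. A conjecture that Gaussian entanglement survives noise the longest \cite{allegra} was refuted for noisy attenuators and amplifiers \cite{sabapathy,filippov}. The exact results for other quantities do not decide the matter either. The entanglement of formation of two-mode Gaussian states is now known \cite{adesso}, but this gives lower bounds for other states. The two-way capacity of a single lossy channel is known too \cite{plob,falco}, and without an energy constraint it happens to equal $-\log_2(1-\eta)$. But it does not bound $E_N$, which exceeds it for that very channel.

We close the gap by showing that for equal losses no state, of any number of modes, beats the squeezed-state limit. We then place the two findings of \cite{enk} in this general setting. Finally we treat unequal losses, where the optimum changes character. This also tells us where to put a source on a weakly absorbing line, a question studied for qubits in \cite{placement}.

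\section{Analytical results}

\subsection{Photon absorption and known bounds}
Alice and Bob have $n$ modes each. Coherent states are labeled by $\alpha\in{\mathbb C}^n$, and
\begin{equation}\label{res}
\int d\mu(\alpha)\,\ket{\alpha}\bra{\alpha}=I,\qquad
d\mu(\alpha)=d^{2n}\alpha/\pi^n .
\end{equation}
For $0<\eta<1$ write $\epsilon=1-\eta$. The loss channel ${\cal L}$ applies the isometry
\begin{equation}
V\ket{\alpha}=\ket{\sqrt\eta\,\alpha}\otimes\ket{\sqrt\epsilon\,\alpha}_E
\end{equation}
and discards the environment $E$. Alice's and Bob's channels have parameters $\eta_A\le\eta_B$. The final state and its entanglement are
\begin{equation}
\rho=({\cal L}_A\otimes{\cal L}_B)(\rho_{\rm in}),\qquad
E_N(\rho)=\log_2\|\rho^\Gamma\|_1 .
\end{equation}
Here $\Gamma$ is transposition of Bob's system in the number basis. We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|$ for the vector or operator norm. The quantity $\|\rho^\Gamma\|_1$ is convex, multiplicative on tensor products, and nonincreasing under local channels \cite{vidal}. We want the optimum per pair of modes,
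\begin{equation}
{\cal E}(\eta_A,\eta_B)=\sup_n\,\sup_{\rho_{\rm in}}\frac{E_N(\rho)}{n}.
\end{equation}
The bound of \cite{hw} holds for every $n$ and every $\rho_{\rm in}$, even if Bob loses nothing. It gives
\begin{equation}\label{hw}
{\cal E}\le\log_2\frac{1+\eta_A}{1-\eta_A}.
\end{equation}

For comparison we recall what Gaussian states achieve. For them, $E_N$ is the sum of $-\log_2\tilde\nu_j$ over the symplectic eigenvalues $\tilde\nu_j<1$ of the partially transposed covariance matrix \cite{vidal}. For equal losses, a two-mode squeezed state with squeezing parameter $s$ gives
\begin{equation}\label{tmsv}
E_N=-\log_2(\epsilon+\eta e^{-2s}).
\end{equation}
A general Gaussian input with covariance matrix $\Sigma_{\rm in}$ gives $\Sigma=X\Sigma_{\rm in}X+I-X^2$, where $X=\sqrt{\eta_A}I\oplus\sqrt{\eta_B}I$. Let $\Omega$ be the symplectic form of one party, and put $\theta=(\eta_A-\eta_B)/(\eta_A+\eta_B)$ and $\nu=1-2\eta_A\eta_B/(\eta_A+\eta_B)$. Then
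\begin{align}
\Sigma+i\nu(\Omega\oplus-\Omega)
={}&X[\Sigma_{\rm in}+i\theta(\Omega\oplus\Omega)]X\nonumber\\
&+\epsilon_A(I+i\Omega)\oplus\epsilon_B(I-i\Omega).
\end{align}
Both terms are positive, so all $\tilde\nu_j\ge\nu$. At most $n$ of them are below one \cite{serafini}. Hence
\begin{equation}\label{gauss}
\frac{E_N}{n}\le\log_2\frac{\eta_A+\eta_B}{\eta_A\epsilon_B+\eta_B\epsilon_A}
\quad\text{for Gaussian inputs.}
\end{equation}

\subsection{A bound for all states}
We will write $\rho$ as an integral of product operators and use the triangle inequality, as one does for the greatest cross norm \cite{rudolph}. The point is to put Alice's coherent states in the ket and Bob's in the bra.

Define $K_\alpha={}_E\bra{\sqrt\epsilon\,\alpha}V$. Because $V\ket\alpha$ is a product vector, every vector $v$ satisfies
\begin{equation}\label{rankone}
{\cal L}(\ket\alpha\bra v)=\ket{\sqrt\eta\,\alpha}\bra{K_\alpha v}.
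\end{equation}
Rescaling the variable in (\ref{res}) gives
\begin{equation}\label{Knorm}
\int d\mu(\alpha)\,\|K_\alpha v\|^2=\epsilon^{-n}\|v\|^2 .
\end{equation}
Below, $K_\alpha$ refers to Alice's channel and $K_\beta$ to Bob's.

Take first a pure input $\psi$ with a bounded number of photons. Define the vectors
\begin{equation}
\ket{u_\alpha}={}_A\langle\alpha\ket\psi,\qquad
\ket{v_\beta}={}_B\langle\beta\ket\psi
\end{equation}
in Bob's and Alice's spaces, respectively. Their norms have Gaussian decay, so the integrals below converge absolutely, and
\begin{equation}\label{uv}
\int d\mu(\alpha)\|u_\alpha\|^2=\int d\mu(\beta)\|v_\beta\|^2=1 .
\end{equation}
Inserting (\ref{res}) for Alice on the left and for Bob on the right, we get
\begin{equation}
\ket\psi\bra\psi=\iint d\mu(\alpha)d\mu(\beta)\,
\ket\alpha\bra{v_\beta}\otimes\ket{u_\alpha}\bra\beta .
\end{equation}
By (\ref{rankone}) and its adjoint, the state after absorption is
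\begin{align}
\rho=\iint d\mu(\alpha)d\mu(\beta)\,
&\ket{\sqrt{\eta_A}\,\alpha}\bra{K_\alpha v_\beta}\nonumber\\
&\otimes\ket{K_\beta u_\alpha}\bra{\sqrt{\eta_B}\,\beta}.
\end{align}
Partial transposition does not change the trace norm of a product operator. Therefore
\begin{equation}
\|\rho^\Gamma\|_1\le\iint d\mu(\alpha)d\mu(\beta)\,
\|K_\alpha v_\beta\|\,\|K_\beta u_\alpha\| .
\end{equation}
By (\ref{Knorm}) and (\ref{uv}), the squares of the two factors integrate to $\epsilon_A^{-n}$ and $\epsilon_B^{-n}$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{bound}
E_N(\rho)\le-\frac n2\log_2(\epsilon_A\epsilon_B).
\end{equation}

An arbitrary pure input is the limit of its normalized photon-number truncations. The outputs converge in trace norm, so their partial transposes converge in Hilbert--Schmidt norm. The trace norm is lower semicontinuous under such limits, so (\ref{bound}) persists. Convexity extends it to mixed inputs. Thus (\ref{bound}) holds for {\em every} input state.

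For equal losses, $n$ copies of (\ref{tmsv}) approach (\ref{bound}) as $s\to\infty$. This proves our main result: for $\eta_A=\eta_B=\eta$ and every $n\ge1$,
\begin{equation}\label{main}
\boxed{\ \sup_{\rho_{\rm in}}E_N(\rho)=-n\log_2(1-\eta).\ }
\end{equation}

\subsection{Multi-dimensional entangled coherent states}
In this subsection $n=1$ and the losses are equal. The states of \cite{enk,mdecs} arise when $\ket{\sqrt2\alpha}$ passes through a Kerr medium and is then mixed with the vacuum on a 50/50 beamsplitter. They are
\begin{equation}\label{mdecs}
\ket\Phi=\sum_{j=1}^Mf_j\ket{\alpha_j}\otimes\ket{\alpha_j},\qquad
\alpha_j=\alpha e^{-2\pi ij/M},
\end{equation}
with $|f_j|^2=1/M$. We show that their optimum is only half of (\ref{main}), up to a constant:
\begin{equation}\label{half}
-2\le\sup_{M,\alpha}E_N(\rho)-\frac12\log_2\frac1\epsilon\le3 .
\end{equation}

For the upper bound, let $\phi$ be the state before the beamsplitter and put $\phi(\gamma)=\langle\gamma\ket\phi$. Then $\ket\Phi=\int d\mu(\gamma)\phi(\gamma)\ket{\gamma/\sqrt2}^{\otimes2}$. Tracing out the environments and using the triangle inequality gives
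\begin{equation}\label{kerr}
\|\rho^\Gamma\|_1\le\iint d\mu(\gamma)d\mu(\gamma')\,
|\phi(\gamma)\phi(\gamma')|\,e^{-\epsilon|\gamma-\gamma'|^2/2}.
\end{equation}
Let $x=|\gamma|$ and $x'=|\gamma'|$, and let $\vartheta\in[-\pi,\pi]$ be the angle between $\gamma$ and $\gamma'$. Since $|\gamma-\gamma'|^2\ge4xx'\vartheta^2/\pi^2$, the angular average of the exponential is at most $\sqrt{\pi/(8\epsilon xx')}$.

Let $p(x)$ be the probability density of $x$ under $|\phi|^2d\mu$, so that the angular average of $|\phi|^2$ is $p(x)/2x$. Young's convolution inequality for the two angular integrals turns (\ref{kerr}) into
\begin{equation}
\|\rho^\Gamma\|_1\le\sqrt{\frac{\pi}{2\epsilon}}
\Big(\int_0^\infty\!\sqrt{p(x)}\,dx\Big)^2 .
\end{equation}
The density $p$ depends only on the photon statistics, which the Kerr medium preserves. So $x$ is distributed as $|x_0+z|$, with $x_0=\sqrt2|\alpha|$ and $z$ a centered complex Gaussian with $\EE|z|^2=1$. In particular $\EE(x-x_0)^2\le1$. Cauchy--Schwarz with the weight $1+(x-x_0)^2$ gives $(\int\sqrt p)^2\le2\pi$. Hence $\|\rho^\Gamma\|_1\le\sqrt{2\pi^3/\epsilon}<8/\sqrt\epsilon$, whatever the interaction time.

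For the lower bound we control the error in an approximation of \cite{enk}. If the vectors $\ket{\sqrt\eta\,\alpha_j}$ in $\rho$ are replaced by orthonormal ones, the partial transpose has one nonzero entry in each row and column. Its trace norm is then
\begin{equation}
F_M=\sum_{k=0}^{M-1}\exp[-4\epsilon|\alpha|^2\sin^2(\pi k/M)].
\end{equation}
The replacement is undone by a local linear map on each side, whose squared singular values are the eigenvalues of the Gram matrix of the $\ket{\sqrt\eta\,\alpha_j}$. If these lie in $[\lambda_-,\lambda_+]$, then
\begin{equation}\label{gram}
\lambda_-^2F_M\le\|\rho^\Gamma\|_1\le\lambda_+^2F_M .
\end{equation}
For $\eta\ge1/2$ choose $|\alpha|=M$. The off-diagonal entries in a row of the Gram matrix have total modulus at most $2\sum_{k\ge1}e^{-4k^2}<0.04$, so we may take $\lambda_-=0.96$. As $M\to\infty$, $F_M$ tends to $\sum_{k\in\mathbb Z}e^{-4\pi^2\epsilon k^2}$, which is at least $(4\pi\epsilon)^{-1/2}$ by Poisson summation. Since $0.96^2/\sqrt{4\pi}>1/4$, the lower bound in (\ref{half}) follows. For $\eta<1/2$ it follows from $E_N\ge0$.

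The initial decay rate found in \cite{enk} also has a general meaning. Let $\psi$ be {\em any} maximally entangled state of Schmidt rank $M\ge2$, and let $\hat N$ be the total photon number, with mean $2\bar N$. The operator $(\ket\psi\bra\psi)^\Gamma$ has norm $1/M$, so $\|\rho^\Gamma\|_1\ge M\bra\psi\rho\ket\psi$ \cite{vidal}. Keeping only the Kraus operator $\eta^{\hat N/2}$ and using Jensen's inequality gives $\bra\psi\rho\ket\psi\ge\bra\psi\eta^{\hat N/2}\ket\psi^2\ge\eta^{2\bar N}$. With $\Delta N=\epsilon\bar N$ this means
\begin{equation}\label{rate}
\log_2M-E_N(\rho)\le\frac{2\Delta N}{\ln2}\,\frac{\ln(1/\eta)}{\epsilon}.
\end{equation}
The last factor tends to one for small $\epsilon$.

Now let $\alpha\to\infty$ in (\ref{mdecs}) at fixed $M$ and $\Delta N$. The states become maximally entangled, and $\lambda_\pm\to1$ in (\ref{gram}). Since $F_M=M[1-2\Delta N+O(\Delta N^2)]$, they attain (\ref{rate}) to first order. So $2/\ln2$ ebits per photon is the fastest initial decay of any maximally entangled state.

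\subsection{Unequal losses}
In this subsection $\eta=\eta_A$ and $\epsilon=\epsilon_A$, and we assume $\eta_B>\max(\eta,1/2)$. Put $G(\kappa)=(1+\kappa)^{1+\kappa}/\kappa^\kappa$. We will prove that for every $\kappa>0$
\begin{equation}\label{lower}
2^{\cal E}\ge(1+\eta)\eta^\kappa G(\kappa)
\min\Bigg\{1,\sqrt{\frac{\eta\,\eta_B}{(1+\eta)G(\kappa)\,\epsilon_B}}\Bigg\}.
\end{equation}
The source prepares $n$ two-mode squeezed states, compresses Bob's halves by a random linear map, and protects the result with an error-correcting code. We follow the entanglement through these steps with a test operator. The square root in (\ref{lower}) is of the kind familiar from the negativity of random states \cite{random}.

{\em The test operator.} Call Bob's halves, before compression, $R$. Let $a_j$ and $b_j$ be the annihilation operators of $A$ and $R$. Let $\sigma$ be the state of the $n$ squeezed pairs after loss on $A$ only. Let $\Pi$ be the projector on $AR$ onto total photon number $k=\lfloor\kappa n\rfloor$ in the modes
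\begin{equation}
c_j=(a_j-\sqrt\eta\,b_j)/\sqrt{1+\eta}.
\end{equation}
On these $n$ modes alone it is a projector $P_k$ of rank
\begin{equation}
\Lambda=\binom{n+k-1}{k}=G(\kappa)^n2^{o(n)}.
\end{equation}
We need three facts:
\begin{align}
\Tr_R\Pi&=\Lambda\,[(1+\eta)/\eta]^n\,I,\label{f1}\\
\|\Pi^\Gamma\|^2&\le\Lambda\,[(1+\eta)/\epsilon]^n,\label{f2}\\
|\Tr\,\sigma\Pi^\Gamma|&=\Lambda\,(1+q)^nq^k.\label{f3}
\end{align}
Here $q=\eta(1-e^{-2s})/(1+\eta e^{-2s})$, which tends to $\eta$ for large squeezing $s$.

For (\ref{f1}), fix a state of $A$ and take the trace over $R$ with coherent states $\ket\beta$. Varying $\beta$ displaces the modes $c$ by $-\beta\sqrt{\eta/(1+\eta)}$. The displacement operators obey $\int d\mu(\xi)D(\xi)\tau D(\xi)^\dagger=I$ for any state $\tau$, and rescaling $\xi$ gives (\ref{f1}).

For the other two, expand $\Pi=\int d\mu(\xi)\chi(\xi)D_c(\xi)$. The function $\chi(\xi)=\Tr[P_kD(-\xi)]$ is a polynomial times a Gaussian, with $\int d\mu\,|\chi|^2=\Lambda$. Transposition exchanges $b_j$ and $b_j^\dagger$ in the exponent of $D_c$. Thus
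\begin{equation}\label{weyl}
\Pi^\Gamma=\int d\mu(\xi)\,\chi(\xi)\,
D_{\tilde c}\Big(\xi\sqrt{\epsilon/(1+\eta)}\Big),
\end{equation}
where $\tilde c_j=(a_j-\sqrt\eta\,b_j^\dagger)/\sqrt\epsilon$ are again canonical modes. Regard (\ref{weyl}) as an operator on those modes alone. By Plancherel's formula its squared Hilbert--Schmidt norm is the right side of (\ref{f2}), which proves (\ref{f2}).

Next, in terms of the input and environment modes,
\begin{equation}
\tilde c_j=e_j+\sqrt{\eta/\epsilon}\,(a_j^{\rm in}-b_j^\dagger).
\end{equation}
Here $e_j$ is in the vacuum, and $a_j^{\rm in}-b_j^\dagger$ is a normal operator with a circular Gaussian distribution of variance $e^{-2s}$. The expectation of the displacement in (\ref{weyl}) is therefore
\begin{equation}
\exp\Big[-\frac{\epsilon+2\eta e^{-2s}}{1+\eta}\frac{|\xi|^2}2\Big]
=\exp\Big[-\frac{1-q}{1+q}\frac{|\xi|^2}2\Big].
\end{equation}
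This is the characteristic function of the $n$-mode operator $(1+q)^n(-q)^{\hat N}$. Taking the trace of that operator with $P_k$ gives (\ref{f3}).

{\em Truncation.} Fix $s$ and $\kappa$. Truncate each squeezed state at $n^2$ photons per mode before the loss, and renormalize. This changes $\sigma$ by at most $e^{-Cn^2}$ in trace norm for large $n$, with some $C>0$. By (\ref{f2}), Eq.~(\ref{f3}) remains true up to a factor $1+o(1)$.

From now on $\sigma$ is the truncated state, and $A$ and $R$ have dimension $(n^2+1)^n$. Let $W$ be the compression of $\Pi$ to this product subspace. Then
\begin{align}
&0\le W\le I,\qquad \Tr_RW^2\le\Tr_R\Pi,\nonumber\\
&\|W^\Gamma\|\le\|\Pi^\Gamma\|,\qquad
\Tr\,\sigma^\Gamma W=\Tr\,\sigma\Pi^\Gamma .
\end{align}
Choose $Q$ with
\begin{equation}
\max\{0,\log_2(\eta/\epsilon)\}<Q<\log_2(\eta_B/\epsilon_B),
\end{equation}
and put $d=\lceil2^{nQ}\rceil$ and $h=\Lambda[(1+\eta)/\eta]^n/d$. Since $d\ge(\eta/\epsilon)^n$, Eqs.~(\ref{f1}) and (\ref{f2}) give
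\begin{equation}\label{h}
\|\Tr_RW^2\|/d\le h,\qquad\|W^\Gamma\|^2/d^2\le h .
\end{equation}

{\em Random compression.} Let $S_1,S_2:R\to{\mathbb C}^d$ have independent entries $\pm1/\sqrt d$ in the number basis, each sign with probability $1/2$. Stack $S_1/\sqrt2$ on $S_2/\sqrt2$ to form $S:R\to{\mathbb C}^{2d}$. The columns of $S$ are unit vectors, and the reduced state on $R$ is diagonal. So applying $S$ to the truncated squeezed states gives a normalized state $\psi_S$. After loss on $A$ it becomes $\omega_S=S\sigma S^T$, where identities on $A$ are understood.

The off-diagonal blocks of $\omega_S^\Gamma$ are $S_1\sigma^\Gamma S_2^T/2$ and its adjoint. Hence $\|\omega_S^\Gamma\|_1\ge\|S_1\sigma^\Gamma S_2^T\|_1$. Put $Y=S_2WS_1^T$. Since $\EE\,S_i^TS_i=I$, we have $\EE\,\Tr(S_1\sigma^\Gamma S_2^TY)=\Tr\,\sigma^\Gamma W$, and so
\begin{equation}\label{test}
|\Tr\,\sigma^\Gamma W|\le\big(\max_S\|\omega_S^\Gamma\|_1\big)\,\EE\|Y\| .
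\end{equation}

To bound $Y$ we use Theorem 4.1.1 of \cite{tropp}. Let $Z$ be a finite sum of fixed $m_1\times m_2$ matrices with independent random signs, and put ${\rm var}\,Z=\max\{\|\EE ZZ^\dagger\|,\|\EE Z^\dagger Z\|\}$. The theorem states that $\|Z\|\ge t$ with probability at most $(m_1+m_2)\exp(-t^2/2\,{\rm var}\,Z)$. Integration gives
\begin{equation}\label{tropp}
\EE\|Z\|^2\le L\,{\rm var}\,Z\quad\text{for}\quad L\ge2+2\ln(m_1+m_2).
\end{equation}
A single $L=O(n\ln n)$ serves for all matrices below.

Write $W=\sum_{l,m}W_{lm}\otimes\ket l\bra m$ and define
\begin{equation}
Z_1=S_2W,\qquad Z_2=\sum_{l,m}W_{lm}\otimes S_2\ket l\otimes\ket m .
\end{equation}
Averaging over $S_1$ alone gives
\begin{equation}
\EE_1YY^\dagger=Z_1Z_1^\dagger,\qquad
\EE_1Y^\dagger Y=Z_2^\dagger Z_2\otimes I/d .
\end{equation}
Averaging over $S_2$ gives, up to the order of tensor factors,
\begin{align}
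\EE Z_1^\dagger Z_1&=W^2,&\EE Z_1Z_1^\dagger&=\Tr_RW^2\otimes I/d,\nonumber\\
\EE Z_2^\dagger Z_2&=\Tr_RW^2,&\EE Z_2Z_2^\dagger&=(W^\Gamma)^2\otimes I/d .
\end{align}
Apply (\ref{tropp}) first to $Y$ at fixed $S_2$, and then to $Z_1$ and $Z_2$. With (\ref{h}) we find
\begin{align}
\EE\|Y\|^2&\le L\,\EE\big(\|Z_1\|^2+\|Z_2\|^2/d\big)\nonumber\\
&\le2L^2\max\{1,h\}.
\end{align}
By (\ref{test}) and (\ref{f3}), some $S$ therefore has
\begin{equation}\label{omega}
\|\omega_S^\Gamma\|_1\ge2^{-o(n)}\Lambda(1+q)^nq^k\min\{1,h^{-1/2}\}.
\end{equation}

{\em Error correction.} The quantum capacity of Bob's channel is $\log_2(\eta_B/\epsilon_B)$ per mode \cite{hw,capacity}. Since $Q$ is smaller, ${\mathbb C}^{2d}$ can be encoded into his $n$ modes and decoded after the loss with entanglement fidelity tending to one.

Let the source apply a unitary $U$ to Bob's part of $\psi_S$ before encoding, and let Bob apply $U^\dagger$ after decoding. Averaging over $U$ makes his effective channel depolarizing \cite{twirl}. The average final state is
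\begin{equation}
p\,\omega_S+(1-p)\,\sigma_A\otimes I/2d,\qquad p\to1,
\end{equation}
where $\sigma_A$ is Alice's reduced state. Its partial transpose has trace norm at least $(2p-1)\|\omega_S^\Gamma\|_1$. By convexity some fixed $U$ does at least as well. By monotonicity so does the state before Bob's operations.

Finally, take $n$th roots in (\ref{omega}). Letting $n\to\infty$, then $s\to\infty$ and $Q\to\log_2(\eta_B/\epsilon_B)$, proves (\ref{lower}).

The choice $\kappa=\eta/\epsilon$ gives $\eta^\kappa G(\kappa)=1/\epsilon$. Whenever the minimum in (\ref{lower}) equals one, the lower bound then meets (\ref{hw}). This is our second exact result:
\begin{equation}\label{plateau}
{\cal E}=\log_2\frac{1+\eta_A}{1-\eta_A}
\quad\text{if}\quad
\frac{\eta_B}{\epsilon_B}\ge\frac{1+\eta_A}{\epsilon_A\,\eta_A^{1/\epsilon_A}} .
\end{equation}
The condition implies our assumption on $\eta_B$. Throughout this region ${\cal E}$ is the same as if Bob lost no photons. The Gaussian bound (\ref{gauss}) is strictly smaller for every $\eta_B<1$.

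\subsection{Weak losses}
Let $r=\epsilon_A/\epsilon_B\ge1$. We show that, uniformly in $r$ as $\epsilon_A\to0$,
\begin{equation}\label{weak}
{\cal E}=\log_2\frac{J(r)}{\epsilon_A}+O(\epsilon_A),
\end{equation}
where
\begin{equation}
J(r)=\begin{cases}
\sqrt r,&1\le r\le e,\\
r\exp[-r/(2e)],&e\le r\le2e,\\
2,&r\ge2e.
\end{cases}
\end{equation}

The case $r=1$ is (\ref{main}). For $r>1$ take $\kappa=t/(2\epsilon_A)$ in (\ref{lower}), with $1\le t\le2$. Up to factors $1+O(\epsilon_A)$ we have $G(\kappa)=e\kappa$ and $\eta_A^\kappa=e^{-t/2}$, so
\begin{equation}
2^{\cal E}\ge\frac{te^{1-t/2}}{\epsilon_A}
\min\Big\{1,\sqrt{\frac r{et}}\Big\}\,[1-O(\epsilon_A)].
\end{equation}
The choices $t=1$, $t=r/e$ and $t=2$ give the lower bound in the three ranges.

The upper bounds in the first and third ranges are (\ref{bound}) and (\ref{hw}). The middle range needs a refinement of (\ref{bound}). Put $t=r/e\in[1,2]$. As before, it suffices to treat a pure input with a bounded number of photons. Expanding Alice's ket and bra in coherent states gives
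\begin{align}
\rho=\iint&d\mu(\alpha)d\mu(\alpha')\,
\langle\sqrt{\epsilon_A}\,\alpha'\ket{\sqrt{\epsilon_A}\,\alpha}\nonumber\\
&\times\ket{\sqrt{\eta_A}\,\alpha}\bra{\sqrt{\eta_A}\,\alpha'}
\otimes{\cal L}_B(\ket{u_\alpha}\bra{u_{\alpha'}}).
\end{align}
The overlap has modulus $e^{-y/2}$, with $y=\epsilon_A|\alpha-\alpha'|^2$. Split $\rho=\rho_<+\rho_>$ according to whether $y\le nt$ or $y>nt$. In the first region $e^{-y/2}\le e^{n(1-t/2)}e^{-y/t}$, and in the second $e^{-y}\le e^{n(1-t)}e^{-y/t}$. Since $\int d\mu(\alpha)e^{-y/t}=(t/\epsilon_A)^n$, we have
\begin{align}
I_<&=\int_{y\le nt}d\mu(\alpha)\,e^{-y/2}\le(te^{1-t/2}/\epsilon_A)^n,\\
I_>&=\int_{y>nt}d\mu(\alpha)\,e^{-y}\le(te^{1-t}/\epsilon_A)^n .
\end{align}

The trace norm of ${\cal L}_B(\ket{u_\alpha}\bra{u_{\alpha'}})$ is at most $(\|u_\alpha\|^2+\|u_{\alpha'}\|^2)/2$. With (\ref{uv}) this gives
\begin{equation}
\|\rho_<^\Gamma\|_1\le I_<\le[J(r)/\epsilon_A]^n .
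\end{equation}
In $\rho_>$ we also expand $\bra{u_{\alpha'}}$ in coherent states and use (\ref{rankone}):
\begin{align}
\rho_>=\iint d\mu(\alpha)d\mu(\beta)\,
&\ket{\sqrt{\eta_A}\,\alpha}\bra{w_{\alpha\beta}}\nonumber\\
&\otimes\ket{K_\beta u_\alpha}\bra{\sqrt{\eta_B}\,\beta},
\end{align}
where
\begin{align}
\ket{w_{\alpha\beta}}=\int_{y>nt}d\mu(\alpha')\,
&\langle\sqrt{\epsilon_A}\,\alpha\ket{\sqrt{\epsilon_A}\,\alpha'}\nonumber\\
&\times\langle\alpha',\beta\ket\psi\,\ket{\sqrt{\eta_A}\,\alpha'} .
\end{align}
By (\ref{res}), the map $g\mapsto\int d\mu(\alpha')g(\alpha')\ket{\sqrt{\eta_A}\,\alpha'}$ has norm $\eta_A^{-n/2}$ on $L^2(d\mu)$. Hence $\iint d\mu\,d\mu\,\|w_{\alpha\beta}\|^2\le\eta_A^{-n}I_>$. Cauchy--Schwarz and (\ref{Knorm}) then give
\begin{equation}
\|\rho_>^\Gamma\|_1\le\sqrt{\frac{I_>}{(\eta_A\epsilon_B)^n}}
\le\Big[\frac{J(r)}{\epsilon_A\sqrt{\eta_A}}\Big]^n .
\end{equation}
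Adding the two parts costs at most a factor of two. That factor disappears if we apply the bound to $m$ copies of the input and let $m\to\infty$. Thus ${\cal E}\le\log_2[J(r)/(\epsilon_A\sqrt{\eta_A})]$, which completes the proof of (\ref{weak}).

\section{Examples}
We now evaluate the closed formulas in a few cases.

For $\eta=0.7$ on both sides, Ref.~\cite{enk} reports $0.95$ ebits for the best state (\ref{mdecs}), and (\ref{hw}) allows $2.50$. The true optimum (\ref{main}) is $1.74$. If half or more of the photons are absorbed on each side, no state retains more than one ebit per pair of modes.

Next take $\eta_A=0.7$ and $\eta_B=0.95$. The two sides of the condition in (\ref{plateau}) are $19$ and about $18.6$. So ${\cal E}=\log_2(17/3)\approx2.50$, while Gaussian states are limited by (\ref{gauss}) to about $2.37$.

Finally, let the source lie somewhere on a uniform line with a small total loss $\epsilon_{\rm tot}=\epsilon_A+\epsilon_B$. To leading order, (\ref{gauss}) equals $\log_2(2/\epsilon_{\rm tot})$ wherever the source is. In contrast, (\ref{weak}) gives
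\begin{equation}
{\cal E}=\log_2\frac{(1+1/r)J(r)}{\epsilon_{\rm tot}}+O(\epsilon_{\rm tot}).
\end{equation}
The numerator equals $2$ at the midpoint, $r=1$. It rises to $2\exp[1/(2e)]$ at $r=2e-1$, and falls back toward $2$ as $r\to\infty$. So for any fixed $r>1$ and weak enough losses, non-Gaussian states beat all Gaussian states. The best position is a fraction $1/(2e)\approx0.18$ of the way along the line, and it gains $1/(2e\ln2)\approx0.27$ ebits per pair of modes.

\section{Conclusions}
We asked how much logarithmic negativity any state of light can retain when Alice's and Bob's modes keep fractions $\eta_A\le\eta_B$ of their photons. The answers are as follows.
\begin{enumerate}
\item For equal losses the supremum is exactly $-\log_2(1-\eta)$ per pair of modes. Neither non-Gaussian states nor states entangled across many modes improve on strongly squeezed pairs.
\item The best multi-dimensional entangled coherent states retain half of that, up to an additive constant. Their initial loss of $2/\ln2$ ebits per photon is the largest possible for maximally entangled states.
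\item If Bob's loss is below the threshold in (\ref{plateau}), the optimum per pair of modes is exactly $\log_2[(1+\eta_A)/(1-\eta_A)]$, and Gaussian states do not approach it.
\item For weak losses the optimum per pair of modes is given by (\ref{weak}) for every ratio of the losses.
\end{enumerate}
These are suprema without a constraint on the number of photons. They concern $E_N$, which bounds the distillable entanglement from above but need not equal it. The states behind points 3 and 4 use many modes. For unequal losses, the optimum for a single pair of modes remains open, as does the exact value of ${\cal E}$ at finite loss outside the region (\ref{plateau}).

\end{document}
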